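\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{conj}{Conjecture}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Ck}{\overrightarrow{C_k}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{On the inducibility of directed cycles of every length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every $k\geq 6$, an oriented graph on $n$ vertices contains at most $(n^k-n)/(k^k-k)$ induced directed cycles of length $k$, and that only iterated balanced blow-ups of the cycle attain this bound. Together with the known cases $k=4$ and $k=5$, this settles the conjecture that the directed $k$-cycle has inducibility $k!/(k^k-k)$ for all $k\geq 4$. The proof does not use a computer.
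\end{abstract}

\section{Introduction}

Let $H$ and $G$ be two graphs, or two oriented graphs, and write $N(H,G)$ for the number of vertex subsets of $G$ inducing a copy of $H$. If $H$ has $k$ vertices, then its \emph{inducibility} $I(H)$ is the limit, as $n\to\infty$, of the largest value of $N(H,G)/\binom nk$ over all $G$ on $n$ vertices. Iterated blow-ups of $H$ show that $I(H)\geq k!/(k^k-k)$. This construction is due to Pippenger and Golumbic~\cite{PG}, who expected it to be optimal for cycles.

\begin{conj}\label{conj:PG}
For every $k\geq5$, the undirected cycle satisfies $I(C_k)=\frac{k!}{k^k-k}$.
\end{conj}

Its counterpart for the directed cycle $\Ck$ appears as Conjecture~2 in the paper of Bo\.zyk, Grzesik, and Kielak~\cite{BGK} on oriented graphs with four vertices.

\begin{conj}\label{conj:dir}
For every $k\geq4$, we have $I(\Ck)=\frac{k!}{k^k-k}$.
\end{conj}

For a fixed $k\geq5$, the first conjecture implies the second. Pippenger and Golumbic proved the upper bound $2e\cdot k!/k^k$. The constant $2e$ was lowered to $128e/81$ by Hefetz and Tyomkyn~\cite{HT}, and to $2$ by Kr\'al', Norin, and Volec~\cite{KNV}. Exact results are known at the two ends of the range. Flag algebras were used for $k=5$ by Balogh, Hu, Lidick\'y, and Pfender~\cite{BHLP}, and for the directed $4$-cycle by Hu, Lidick\'y, Pfender, and Volec~\cite{HLPV}. Two recent preprints~\cite{L1,L2} prove Conjecture~\ref{conj:PG}, and hence Conjecture~\ref{conj:dir}, for all sufficiently large~$k$.

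In this work, we settle Conjecture~\ref{conj:dir} for all the remaining lengths.

\begin{thm}\label{thm:main}
Let $k\geq6$ and let $G$ be an oriented graph on $n\geq 1$ vertices. Then
\[N(\Ck,G)\leq\frac{n^k-n}{k^k-k},\]
with equality if and only if $n$ is a power of $k$ and $G$ is the iterated balanced blow-up of $\Ck$. In particular, $I(\Ck)=k!/(k^k-k)$.
\end{thm}

The starting point is classical. A cycle is built one vertex at a time, and the sets of candidates are pairwise disjoint~\cite{PG}. As in~\cite{HT}, we may assume that all vertices lie in equally many cycles. Following Kr\'al', Norin, and Volec~\cite{KNV}, we average over the starting points on a cycle and record how often each vertex of the graph is a candidate. Their method was applied to directed paths by Choi, Lidick\'y, and Pfender~\cite{CLP}.

This count loses a constant factor, because a vertex $w$ that can replace a vertex $u$ of a cycle may also be a candidate for the successor of $u$. Our main step is an inequality, for a single arc $uw$, between these two ways of using $w$. Its error term is governed by the vertices that distinguish $u$ from its replacements, and such vertices are candidates less often than the others. No approximate structure theorem is needed, which is why the argument covers short cycles. The orientation is used essentially, and we do not obtain new cases of Conjecture~\ref{conj:PG}.

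Section~\ref{sec:prelim} contains notation and analytic lemmas. In Section~\ref{sec:twins} we count candidates, in Section~\ref{sec:arcs} we prove the inequality for an arc, and in Section~\ref{sec:classes} we bound its error term. The proof is completed in Section~\ref{sec:proof}. Three elementary numerical estimates are verified in Appendix~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

Fix $k\geq6$. A \emph{cycle} always means an induced copy of $\Ck$, and a \emph{path} means an induced directed path. We write $N^+(v)$, $N^-(v)$, and $N(v)$ for the out-neighborhood, the in-neighborhood, and their union. A vertex is non-adjacent to itself. The $r$-th lexicographic power of $G$ is denoted by $G^{\odot r}$, so the iterated balanced blow-ups of $\Ck$ are the graphs $\Ck{}^{\odot r}$ for $r\geq0$.

Vertices will have nonnegative weights, and $|U|$ denotes the total weight of a set $U$. The weight of a tuple, path, or cycle is the product of the weights of its vertices. We write weighted sums as integrals, for instance $\int_Uf(v)\dd v$ or $\int f(C)\dd C$. When we sum over objects \emph{through} some prescribed vertices, the weights of these vertices are left out of the product. Put
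\[\delta=\frac1{k^{k-1}-1},\qquad N^*=1+\delta=\frac{k^k}{k^k-k},\qquad s_0=1.64,\qquad t_0=\frac{16}{15}.\]
We will prove the following weighted form of the bound.

\begin{thm}\label{thm:weighted}
In an oriented graph of total weight $k$, the cycles have total weight at most $N^*$.
\end{thm}

Consider sequences $(y_1,\dots,y_j)$ in which each $y_i$ belongs to a \emph{candidate set} $D_i$ determined by the earlier terms. Choosing each term at random, proportionally to its weight, shows that $\int\prod_i|D_i|^{-1}\leq1$. The AM-GM inequality now gives the following standard fact.

\begin{lem}\label{lem:explore}
If $\sum_i|D_i|\leq s$ for each sequence in a family, then the family has weight at most $(s/j)^j$.
\end{lem}

Let $\psi(x)=x-1-\log x$ and $\psi_+(x)=\psi(\max\{x,1\})$. We will use the well-known bound
\begin{equation}\label{eq:psi}
t\psi(t)\geq\frac{3t(t-1)^2}{2(2t+1)}\geq\frac{(t-1)^2}2\qquad\text{for }t\geq1.
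\end{equation}
Define two nonincreasing functions, both equal to zero for $x\geq1$, by
\[\sigma(x)=\max_{0\leq\mu\leq1}\big(\log(1+\mu)-\mu x\big),\qquad \rho(x)=2-2x+2\log\frac{1+x^2}2\quad(x\leq1).\]
Thus $\sigma(x)=\log2-x$ on $[0,\frac12]$ and $\sigma=\psi$ on $[\frac12,1]$. We have $0\leq\rho\leq\sigma\leq\psi$. Indeed, on $[\frac12,1]$ we have $-\rho'=2(1-x)^2/(1+x^2)\leq-\sigma'$, and on $[0,\frac12]$ the function $\sigma-\rho$ is concave and nonnegative at both ends. For $2\leq j\leq k-1$, define $h_j$ by
\[\log h_j(x)=1-x+\psi_+(x)+
\begin{cases}
-\rho(x)/2&\text{if }j\in\{2,3\},\\
0&\text{if }4\leq j\leq k-3,\\
\rho(x)&\text{if }j=k-2,\\
\sigma(x)&\text{if }j=k-1.
\end{cases}\]
Each $h_j$ is nonincreasing and satisfies $xh_j(x)\leq1$, with equality for $x\geq1$. The function $h=h_2=h_3$ equals $2/(1+x^2)$ on $[0,1]$. Put $\bar h(x)=h(\min\{x,1\})\geq1$. Since $xe^{2-2x}\leq e/2$, we have
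\begin{equation}\label{eq:h}
\begin{aligned}
h_j(x)&\leq e,& xh_j(x)&\leq\sqrt{ex/2}&&\text{for }4\leq j\leq k-3,\\
h_j(x)&\leq 2e,& xh_j(x)&\leq\sqrt{ex}&&\text{for }j\geq k-2.
\end{aligned}
\end{equation}
Finally, let
\[\gamma(m)=\min\Big\{1,\frac{2m}{1+m}\Big\},\qquad
\beta(x)=\begin{cases}1/(1-x)&\text{if }0\leq x\leq\frac12,\\4x&\text{if }x\geq\frac12.\end{cases}\]
Note that $\gamma(m+m')\leq\gamma(m)+2m'$, that $\beta$ is convex, and that
\begin{equation}\label{eq:beta}
(z-x)\beta(x)\leq\max\{z,z^2\}\qquad\text{for }0\leq x\leq z.
\end{equation}

\begin{lem}\label{lem:two}
Consider the pairs $(y,y')$ with $y\in A$ and $y'\in B_y$. Let $c$ and $\omega\geq0$ be functions on these pairs such that
\[c(y,y')\leq\min\big\{h(|A|)h(|B_y|),\ \bar h(|A|)\bar h(|B_y|)\,\omega(y,y')\big\}.\]
Then $\int c\leq\gamma(m)(2-\gamma(m))$, where $m=\int\omega$.
\end{lem}

\begin{proof}
Assume that $|A|>0$. The function $\theta(x)=xh(x)$ is concave and nondecreasing. Let $m_y=\max\{1,|A|\}\int\omega(y,y')\dd y'$. Then
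\[\int c(y,y')\dd y'\leq h(|A|)\min\{\theta(|B_y|),\ \bar h(|B_y|)m_y\}\leq h(|A|)\theta(m_y),\]
where we use the first term if $m_y\geq\min\{|B_y|,1\}$ and the second term otherwise. Put $a=\min\{|A|,1\}$ and $b=\min\{m/a,1\}$. By Jensen's inequality,
\[\int c\leq\theta(a)\theta(b)=\frac{4ab}{(1+a^2)(1+b^2)}\leq\frac{4ab}{(1+ab)^2}=\gamma(ab)(2-\gamma(ab)).\]
It remains to note that $ab\leq m$.
\end{proof}

\begin{lem}\label{lem:gamma}
For all $a,b,x,x'\geq0$, we have $\gamma(ab+ax+bx')\leq\frac12\big(a\beta(x)+b\beta(x')\big)$.
\end{lem}

\begin{proof}
Let $A=a\beta(x)$, $B=b\beta(x')$, and $g=(A+B)/2$. We may assume that $g<1$. For $p=\max\{1-x,\frac12\}$ we have $a\leq Ap$ and $ax=Ap(1-p)$. Define $q$ from $x'$ in the same way. As $ab\leq ABpq\leq\frac g2(Ap^2+Bq^2)$, we get
\[ab+ax+bx'\leq A\big(p-(1-\tfrac g2)p^2\big)+B\big(q-(1-\tfrac g2)q^2\big)\leq\frac g{2-g}.\]
The value of $\gamma$ at the last expression is $g$.
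\end{proof}

\section{Twins}\label{sec:twins}

Until the end of Lemma~\ref{lem:final}, let $G$ be an oriented graph with positive weights of total $k$. We make two assumptions.
\begin{enumerate}
\item[(A1)] The cycles through each vertex have the same weight $N>1$. Then $N$ is also the weight of all cycles.
\item[(A2)] Theorem~\ref{thm:weighted} holds for all proper induced subgraphs of $G$, with arbitrary weights.
\end{enumerate}

Let $C=v_0v_1\dots v_{k-1}$ be a cycle, with indices modulo $k$. For $1\leq j\leq k-2$, the candidates for position $p$, given the $j$ preceding or the $j$ following vertices, form the sets
\begin{align*}
A_j^+(p)&=N^+(v_{p-1})\setminus\big(N(v_{p-2})\cup\dots\cup N(v_{p-j})\big),\\
A_j^-(p)&=N^-(v_{p+1})\setminus\big(N(v_{p+2})\cup\dots\cup N(v_{p+j})\big).
\end{align*}
Let $S(C)$ be the union of all the sets $A_2^\pm(p)$. We call $C$ \emph{inner} if $|S(C)|\leq s_0$, and \emph{outer} otherwise. In a balanced blow-up of $\Ck$, the inner cycles are those lying inside one part. Let $\nu(u)$ be the weight of the outer cycles through $u$.

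\begin{lem}\label{lem:inner}
For each vertex $u$, we have $N-\nu(u)\leq0.0424$.
\end{lem}

\begin{proof}
Starting from $v_0=u$, choose $v_1$ and $v_{-1}$ in a random order, and then choose $v_2,\dots,v_{k-2}$. Each vertex is drawn from its candidate set proportionally to its weight. For a cycle $C$, let $a=|A_2^+(1)|$ and $b=|A_2^-(-1)|$, and let $\Pi$ be the product of the weights of the last $k-3$ candidate sets. The probability of $C$, divided by its weight, is
\[\frac1{2\Pi}\Big(\frac1{|N^+(u)|b}+\frac1{|N^-(u)|a}\Big)\geq\frac4{k(a+b)\Pi}.\]
The $k-1$ sets measured by $a$, $b$, and $\Pi$ are disjoint subsets of $S(C)$. Hence the inner cycles through $u$ have weight at most $\frac k4\big(\frac{s_0}{k-2}\big)^{k-2}\leq0.0424$.
\end{proof}

A \emph{base} is a path $P$ obtained by deleting a vertex from an outer cycle. Its \emph{class} $T(P)$ consists of all vertices $u$ for which $P+u$ is an outer cycle. We think of these vertices as twins. The bases whose class contains $u$ have weight $\nu(u)$, and for each function $f$,
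\begin{equation}\label{eq:double}
\int_{\text{outer}}\sum_pf(C-v_p,v_p)\dd C=\int\!\!\int_{T(P)}f(P,u)\dd u\dd P.
\end{equation}
For an outer cycle $C$, put $T_p=T(C-v_p)$ and $t_p=|T_p|$, indexed by $1\leq p\leq k$. These classes are pairwise disjoint, and $T_p\subseteq A_j^\pm(p)$ for all $j$. Define
\begin{align*}
\lambda(C)&=2k(k-1)-\sum_p\sum_{j=1}^{k-2}\big(|A_j^+(p)|+|A_j^-(p)|\big)-\sum_p\big(2t_p-|T_p\cap N(v_p)|\big),\\
E(P)&=\int_{y\notin T(P)}E_y(P)\dd y,\quad\text{where }E_y(P)=\min\big\{|T(P)\cap N(y)|,\ |T(P)\setminus N(y)|\big\}.
\end{align*}
The first quantity is the slack in the count of candidates. The second measures how much the class is split by the other vertices.

\begin{lem}\label{lem:types}
We have $\int_{\mathrm{outer}}\lambda(C)\dd C\geq\int E(P)\dd P$. The same holds for any family of outer cycles that is closed under replacing a vertex by a twin, and the bases of this family. Moreover, $\lambda(C)\geq k-\sum_pt_p$ for each outer cycle $C$.
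\end{lem}

\begin{proof}
Fix an outer cycle $C$. Give a vertex $y$ the cyclic word whose $p$-th letter is $+$ if $v_p\to y$, is $-$ if $y\to v_p$, and is $0$ otherwise. We \emph{predict} that $y$ is adjacent to $v_p$ exactly when, with the $p$-th letter hidden, one of the following holds:
\begin{enumerate}
\item[(i)] the next nonzero letter is $-$, or the previous nonzero letter is $+$;
\item[(ii)] the only nonzero letters are a consecutive pair $+-$ placed next to position $p$.
\end{enumerate}
An \emph{error} is a wrong prediction at a position $p$ with $y\notin T_p$. The prediction depends only on $y$ and $C-v_p$. By \eqref{eq:double}, for the first two statements it is enough to show that $\lambda(C)$ is at least the weight of all errors.

Let $\alpha$ be the number of sets $A_j^\pm(p)$ containing $y$. If $y$ lies in a class, then its word is $+0-$, $++-$, or $+--$, followed by zeros. We have $\alpha=2k-4$ in the first case and $\alpha=2k-3$ in the other two. So $y$ contributes zero to $\lambda(C)$, and it makes no errors.

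Any other vertex contributes $2k-2-\alpha$ per unit of weight. Assign the set $A_j^+(p)$ to position $p-j$ and the set $A_j^-(p)$ to position $p+j$. A position with a nonzero letter receives exactly one set containing $y$. A position with a zero receives at most one set $A^+$ containing $y$, and only if the next nonzero letter is $+$. Likewise, it receives at most one such set $A^-$, and only if the previous nonzero letter is $-$.

We claim that each position has at most two sets and errors in total. This is clear unless an error is caused by (ii). That happens only for the word $+-0\dots0$, at the two zeros next to the pair, and each of them receives only one set because $j\leq k-2$. A nonzero letter satisfying (i) has a total of one. If the word has at least two nonzero letters, then two of them satisfy (i): take a $+$ and the $-$ that comes next, or any two if all signs agree. Thus $\alpha$ plus the number of errors is at most $2k-2$. This also holds with one nonzero letter, when $\alpha=k-2$, and with none, when $\alpha=0$.

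For the last statement, we check that $\alpha\leq2k-3$. This is clear unless the word has exactly two nonzero letters, and in that case some zero receives at most one set.
\end{proof}

\section{Arcs}\label{sec:arcs}

Given an arc $uw=v_0v_1$ of a cycle $C$, reveal the other vertices in the order $v_2,v_{-1},v_3,v_{-2},\dots$. Number the steps from $2$ to $k-1$, so that $j$ vertices are known before step $j$. The candidate sets for $j\leq k-2$ are
\[D_2=A_2^+(2),\quad D_3=A_3^-(-1),\quad D_4=A_4^+(3),\quad\dots\]
If $C$ is outer, let $D_{k-1}$ be the class of the last vertex, and define the \emph{score}
\[s(C,uw)=1+\sum_{j=2}^{k-1}\log h_j(|D_j|)-\sigma(t_1).\]
Reversing all arcs of $G$ preserves outer cycles and classes. Denote by $\bar s$ the score computed in the reversed graph.

\begin{lem}\label{lem:score}
For each outer cycle $C$, the sum of $s+\bar s$ over the arcs of $C$ is at least
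\[\lambda(C)+\sum_p|N(v_p)\setminus T_p|+2(k-2)\sum_p\psi_+(t_p).\]
\end{lem}

\begin{proof}
In this sum, $D_j$ runs once through all the sets $A_j^\pm(p)$ for $j\leq k-2$, and $D_{k-1}$ runs twice through the classes. So the terms with $\sigma$ cancel. The terms with $\rho$ have a nonnegative sum, as $A^\pm_{k-2}(p)\subseteq A_3^\pm(p)\subseteq A_2^\pm(p)$. Each term with $\psi_+$ at position $p$ is at least $\psi_+(t_p)$. The linear terms add up to the first two summands of the bound.
\end{proof}

We now describe the error term. Let $P$ be a base with class $T$ of weight $t$, and let $uw$ be an arc inside $T$. Put
\[X=7.46+2.09(k-6),\quad c_4=\begin{cases}3.51&\text{if }k=6,\\\sqrt2e&\text{if }k\geq7,\end{cases}\quad c_5=2\sqrt2e^2,\quad c_\ell=4e^{\ell-3}\ \ (\ell\geq6).\]
Let $W$ be a path on $\ell$ vertices in $T$. If $4\leq\ell\leq k-2$, let $a(W)$ and $b(W)$ be the weights of the vertices outside $T$ that extend $W$ to a longer path at its end and at its beginning, respectively. Put $c(W)=\frac12c_\ell\sqrt{a(W)b(W)}$. If $\ell=k-1$, let $c(W)$ be $X$ times the weight of the vertices outside $T$ that complete $W$ to a cycle.

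A \emph{flank} of $uw$ is a pair $(v_2,v_{-1})$ such that $v_{-1}uwv_2$ is a path. We use the following five quantities.
\begin{itemize}
\item $\tau$ is the weight of the inner cycles through $uw$ contained in $T$ if $t\leq t_0$, and $\tau=0$ if $t>t_0$.
\item $m_0$ is the weight of the flanks with both vertices in $T$.
\item $m_1$ is the weight of the other flanks.
\item $m_2=\int c(W)\dd W$, taken over the paths in $T$ through $uw$ that have between $4$ and $k-1$ vertices and in which $uw$ is neither the first nor the last arc.
\item $m_3$ is $X$ times the weight of the cycles through $uw$ contained in $T$ and not counted by $\tau$.
\end{itemize}
A number $g\geq0$ is \emph{admissible} for $P$ and $uw$ if
\[g\geq\gamma\big(m_1+\min\{m_0,\ m_2+m_3+2.09g\tau\}\big).\]

\begin{lem}\label{lem:arc}
Let $uw$ be an arc and put $\nu=\nu(u)$. Let $\mathcal P$ be the family of bases whose class contains $u$ and $w$, and let $\Lambda$ be its weight. Let $M$ be the weight of the inner cycles through $uw$. If $g_P$ is admissible for each $P\in\mathcal P$, then
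\[K:=M+\int_{\mathrm{outer}\ C\ni u,w}\big(s(C,uw)+\log\nu\big)\dd C\leq\nu-\Lambda+\int_{\mathcal P}\Big(g_P+\frac{\tau_P}\nu\Big)\dd P.\]
\end{lem}

\begin{proof}
Let $\mu\in[0,1]$ and $\xi=\nu/(1+\mu)$. By Lemma~\ref{lem:inner}, we have $\xi\geq0.4788$. Give each outer cycle through $uw$ the \emph{cost}
\[s(C,uw)+\log\nu-\mu t_1\leq1+\log\xi+\sum_{j=2}^{k-1}\log h_j(|D_j|),\]
where the inequality comes from the definition of $\sigma$. Give each inner cycle through $uw$ any cost at most $1$. The cost of a family is the weighted sum of the costs of its members.

\smallskip\emph{The last step.} Suppose that all vertices but the last have been revealed. Let $L$ be the set of vertices completing them to a cycle, and put $Y=1+\log\xi+\sum_{j=2}^{k-2}\log h_j(|D_j|)$. We claim that, for each $U\subseteq L$, the completions by vertices of $U$ cost at most
\begin{equation}\label{eq:last}
f(|U|),\qquad\text{where }f(x)=x\big(Y+\log h_{k-1}(x)\big).
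\end{equation}
For the subset $U'$ giving outer cycles, this follows from $|U'|\leq|D_{k-1}|$. Suppose that some completion $C$ is inner. Then $D_2,\dots,D_{k-2},L$ are disjoint subsets of $S(C)$. Since $x(\log h_{k-1})'(x)\geq-1$, for $x\leq|L|$ we get
\[f'(x)\geq Y-x\geq1+\log0.4788+(k-3)-\rho(0)-s_0>1.\]
Hence $f(|U'|)+|U\setminus U'|\leq f(|U|)$, which proves the claim.

Using $z\leq e^{z-1}$, we can bound \eqref{eq:last} by
\begin{equation}\label{eq:product}
\xi\,|U|\,h_{k-1}(|U|)\prod_{j=2}^{k-2}h_j(|D_j|).
\end{equation}
Now sum over the steps in reverse order, using $xh_j(x)\leq1$. The cycles through a given flank cost at most $\xi h(|D_2|)h(|D_3|)$, and all the cycles cost at most $\xi$. For $\mu=0$, this gives $K\leq\nu$.

\smallskip
The lemma follows if $\Lambda=0$. Otherwise, by averaging over $\mathcal P$, it suffices to prove for each $P\in\mathcal P$ that
\begin{equation}\label{eq:oneP}
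K\leq\nu-\Lambda+\Lambda(g+\tau/\nu),\qquad\text{where }g=g_P\text{ and }\tau=\tau_P.
\end{equation}
As $K\leq\nu$, we may assume that $\mu:=1-g-\tau/\nu$ is nonnegative. Use this $\mu$. Give cost $g$ to the cycles counted by $\tau$, and cost $1$ to the other inner cycles.

\smallskip\emph{Flanks inside the class.} Fix a flank contained in $T=T(P)$, and put $\kappa=\xi\bar h(|D_2|)\bar h(|D_3|)\geq0.4788$. For a cycle through this flank that is not contained in $T$, let its \emph{run} be the maximal subpath in $T$ containing $uw$.

First, fix a run $W$ on $\ell\leq k-2$ vertices and sum \eqref{eq:product} over the steps $4,\dots,k-1$. In $\ell-4$ of these steps the vertex is prescribed by $W$. In two further steps it lies in a set of weight at most $a(W)$ or $b(W)$. Each remaining step gives a factor of at most $1$. By \eqref{eq:h}, the cost per unit weight of $W$ is at most
\[\kappa\, e^{\ell-4}\cdot\tfrac e2\sqrt{a(W)b(W)},\]
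apart from extra factors for the last two steps. Each of these is at most $2$ if the vertex is prescribed, and at most $\sqrt2$ otherwise. Their product is at most $4$ in general and at most $2\sqrt2$ for $\ell=5$. For $\ell=4$ the two restricted steps are $4$ and $5$, so the product is at most $\sqrt2$ if $k\geq7$. In all these cases the cost is at most $\kappa c(W)$.

For $\ell=4$ and $k=6$, let $U_4$ and $U_5$ be the sets of allowed vertices in the last two steps. By \eqref{eq:last} and $z\leq2e^{z/2-1}$, the cost is at most
\[\int_{U_4}|U_5|\Big(1+\log\frac\kappa{|U_4||U_5|}\Big)\leq2\sqrt{\kappa/e}\sqrt{a(W)b(W)}\leq\kappa c(W).\]

It remains to consider cycles with at least $k-1$ consecutive vertices in $T$. By \eqref{eq:last}, any single cycle through the flank has cost at most
\[1+\log\kappa+(k-4)+\rho(0)+\sigma(0)=k-1+\log(\kappa/2)\leq\kappa X.\]
A cycle counted by $\tau$ has cost $g\leq2.09g\kappa$.

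\smallskip\emph{Conclusion.} Apply Lemma~\ref{lem:two} to the costs of the flanks, divided by $\xi$. For the flanks not contained in $T$, take $\omega=1$. For the others, take either $\omega=1$ or the bounds just obtained, whose integral is $m_2+m_3+2.09g\tau$. As $g\leq 1$ is admissible, the total cost satisfies
\begin{equation}\label{eq:cost}
K-(1-g)\tau-\mu\int t_1\dd C\leq\xi g(2-g)=\xi g(1+\mu+\tau/\nu)\leq g\nu+g\tau.
\end{equation}
The integral counts the pairs $(C,y)$ with $C$ an outer cycle through $uw$ and $y\in T_1$. Replacing $w$ by $y$ maps them injectively to outer cycles through $u$ in which $w$ belongs to the class of the successor of $u$. In such a cycle, $w$ is not in the class of $u$. Therefore $\int t_1\dd C\leq\nu-\Lambda$. Substituting this into \eqref{eq:cost} gives \eqref{eq:oneP}.
\end{proof}

\section{Classes}\label{sec:classes}

In this section we show that the error term is covered by the slack found in Lemmas~\ref{lem:types} and~\ref{lem:score}.

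\begin{lem}\label{lem:class}
Let $P$ be a base with class $T$ of weight $t$. One can choose admissible numbers $g$ for the arcs inside $T$ so that their integral $\Gamma(P)$ over these arcs satisfies
\[\Gamma(P)\leq\tfrac12E(P)+(k-2.1)\,t\psi_+(t).\]
If $t\leq1$, one may subtract $\frac1{100}\int_{y\notin T} E_y(P)^2\dd y$ from the right-hand side.
\end{lem}

\begin{proof}
If $t\geq2$, take $g=1$, which gives $\Gamma(P)\leq t^2/2\leq3.9t\psi(t)$. So assume that $t<2$, and put $\eps=t-1$.

For $y\notin T$, let $Z=T\setminus N(y)$ and $Q=T\cap N(y)$, and denote their weights by $z$ and $q$. An \emph{exit} of $y$ is a pair $(u,w)\in Z\times Q$ with $u\to w\to y$ or $y\to w\to u$. For an exit, define the following.
\begin{itemize}
\item $d$ is the weight of all vertices forming an exit with $w$.
\item $x$ is the weight of the vertices of $Z$ that extend the path on $u,w,y$ beyond $u$.
\item $r$ is the weight of the other non-neighbors of $w$ in $Z$.
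\end{itemize}
Then $d+x+r\leq z$. For any function $F\geq0$ on the exits, we have $\int_{\mathrm{exits}}F\leq q\max(dF)$.

Consider an arc inside $T$. Let $a$ and $b$ be the weights of the vertices $y\notin T$ extending it at its end and at its beginning. For each such $y$, the arc is an exit of $y$. We have $m_1\leq ab+a\bar x+b\bar x'$, where $\bar x$ and $\bar x'$ are the averages of $x$ over these two sets. By Lemma~\ref{lem:gamma} and the convexity of $\beta$, the value $2\gamma(m_1)$ is at most the integral of $\beta(x)$ over these vertices $y$. Hence
\begin{equation}\label{eq:m1}
\int_{\mathrm{arcs}}\gamma(m_1)\leq\frac12\int_{y\notin T}\int_{\mathrm{exits}}\beta(x).
\end{equation}

Next, we bound $m_2$. A path $W$ on $\ell$ vertices is counted for $\ell-3$ of its arcs. For $\ell\leq k-2$ we use $\sqrt{ab}\leq(a+b)/2$. A vertex $y$ contributes to $a(W)+b(W)$ only if $W$ arises from an exit of $y$ by adding $\ell-2$ vertices of $Z$ beyond $u$. By Lemma~\ref{lem:explore}, such extensions have weight at most $x(r/(\ell-3))^{\ell-3}$.

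For $\ell=k-1$, split $Q$ into the in-neighbors and the out-neighbors of $y$, of weights $q_+$ and $q_-$. Let $p_+$ and $p_-$ be the weights of the paths consisting of an exit of the corresponding kind and $k-4$ further vertices of $Z$. The paths in $T$ that $y$ completes to a cycle have weight at most $\min\{q_-p_+,q_+p_-\}\leq\frac q4(p_++p_-)$. Altogether, by Lemma~\ref{lem:num}(b),
\begin{align}
\int_{\mathrm{arcs}}2m_2&\leq\frac12\int_{y\notin T}\int_{\mathrm{exits}}x\bigg(\sum_{i=1}^{k-5}ic_{i+3}\Big(\frac ri\Big)^i+(k-4)Xq\Big(\frac r{k-5}\Big)^{k-5}\bigg)\notag\\
&\leq\frac12\int_{y\notin T}\int_{\mathrm{exits}}4.4\,xr\,e^{2(t-d-x)}.\label{eq:m2}
\end{align}
Put $r'=z-d-x\geq r$. From \eqref{eq:beta} and $de^{-2d}\leq1/(2e)$, for each $c\geq0$ we get
\begin{equation}\label{eq:exit}
d\big(\beta(x)+c\,xr\,e^{2(t-d-x)}\big)\leq\max\{z,z^2\}-r'\big(\beta(x)-\tfrac c2e^{2t-1}xe^{-2x}\big).
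\end{equation}

\medskip\noindent\emph{Case 1: $t_0<t<2$.} Here $\tau=0$. Let
\begin{equation}\label{eq:theta}
\vartheta=\begin{cases}1&\text{if }t\leq1.18,\\1-2(t-1.18)&\text{if }1.18<t\leq1.5,\\0&\text{if }t>1.5,\end{cases}
\end{equation}
and take the admissible number $g=\gamma(m_1)+2\vartheta(m_2+m_3)+2(1-\vartheta)m_0$.

Use \eqref{eq:exit} with $c=4.4\vartheta$. We have $\frac c2e^{2t-1}\leq2.2e^{1.36}<1/0.116$, so the last bracket in \eqref{eq:exit} is nonnegative by Lemma~\ref{lem:num}(a). Thus the exits of $y$ contribute at most
\[q\max\{z,z^2\}\leq\min\{z,q\}+(t+1)\eps^2/4.\]
Indeed, if $z\geq1$, then $q\leq z$ and $q(z^2-1)\leq(t+1)\eps^2/4$. If $z<1$, then $qz\leq q$ and $qz-z\leq\eps^2/4$.

By (A2), we have $\int_{\mathrm{arcs}}2m_3\leq2Xk\cdot N^*(t/k)^k\leq0.002t^6$. Finally, $\int_{\mathrm{arcs}}m_0$ is the weight of the four-vertex paths in $T$. If the non-neighbors of a vertex in $T$ have weight $s$, then the paths of this kind starting or ending at that vertex have weight at most $(t-s)s^2/4\leq t^3/27$. So $\int_{\mathrm{arcs}}2m_0\leq t^4/27$. Therefore
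\[\Gamma(P)\leq\tfrac12E(P)+\frac{(k-t)(t+1)\eps^2}8+0.002\vartheta t^6+(1-\vartheta)\frac{t^4}{27},\]
and Lemma~\ref{lem:num}(c) finishes this case.

\medskip\noindent\emph{Case 2: $t\leq t_0$.} By Lemma~\ref{lem:explore}, the cycles in $T$ through two given vertices have weight at most
\[\eta=\big(t_0/(k-2)\big)^{k-2}\leq0.00506.\]
To see this, follow the cycle from one of the two vertices, and take the other as soon as it is an out-neighbor of the current vertex. In particular, $\tau\leq\eta$. Take the admissible number
\[g=\frac{\gamma(m_1)+2m_2+2m_3}{1-4.18\tau}\leq\gamma(m_1)+1.022(2m_2+2m_3)+4.28\tau\gamma(m_1).\]
A cycle $C$ counted by $m_3$ is outer, so $|S(C)\setminus T|>s_0-t_0$. Moreover, $C$ contains an exit of each $y\in S(C)\setminus T$. This lets us charge $m_3$ to the vertices $y$. For the last term of the bound on $g$, we use the estimate preceding \eqref{eq:m1}, together with $\beta(x)\leq4t_0$. Since $4\cdot1.022/(s_0-t_0)<7.14$ and $4.28\cdot4t_0<19$, we obtain $\Gamma(P)\leq\frac12\int_{y\notin T}U(y)\dd y$, where
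\[U(y)=\int_{\mathrm{exits}}\big(\beta(x)+4.5\,xr\,e^{2(t-d-x)}\big)+\int\big(\alpha+19i(C)\big)\dd C.\]
Here $\alpha=7.14kX$, the number $i(C)$ counts the exits of $y$ in $C$, and the last integral is over the cycles in $T$ with $i(C)\geq1$. We will use
\begin{equation}\label{eq:const}
\frac4{27}(\alpha+19)\eta\leq0.26\qquad\text{and}\qquad\frac{(\alpha+19k)\eta}{k-3}\leq0.75.
\end{equation}
Both left-hand sides are largest for $k=6$, when $\alpha<320$.

Suppose first that $q\leq z$. Build a cycle in $T$ from an exit $(u,w)$, moving away from $w$. The first candidate set has some weight $x'\geq x$, and the other $k-3$ sets have total weight at most $t-d-x'$. By Lemma~\ref{lem:explore} and the AM-GM inequality, $d$ times the weight of these cycles is at most
\[dx'\Big(\frac{t-d-x'}{k-3}\Big)^{k-3}\leq\frac{(k-4)^{k-4}}{(k-3)^{k-3}}\,\eta\,(t-d-x')\leq\frac4{27}\eta\,(r'+q).\]
Now combine $\alpha+19i(C)\leq(\alpha+19)i(C)$ with \eqref{eq:exit}, \eqref{eq:const}, and Lemma~\ref{lem:num}(a). As $2.25e^{2t_0-1}<7$, the terms with $r'$ have a nonpositive sum. Hence
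\begin{equation}\label{eq:Q}
U(y)\leq q\big(\max\{z,z^2\}+0.26q\big).
\end{equation}

Suppose now that $z<q$. Then $z<1$ and $d\beta(x)\leq d+zx$. With $s=d+x\leq z$, we also have
\[4.5\,dx\,e^{2(t-d-x)}\leq\tfrac{4.5}4e^{2t_0}s^2e^{-2s}\leq1.75z.\]
So the first integral in $U(y)$ is covered by charging $1$ to each adjacent pair in $Z\times Q$ and $1.75z$ to each non-adjacent pair. A cycle meeting both $Z$ and $Q$, with $j$ vertices on its smaller side, contains at least $j(k-j-2)\geq k-3$ non-adjacent pairs from $Z\times Q$. By \eqref{eq:const}, the second integral adds at most $0.75$ to the charge of each non-adjacent pair. Since $(t_0-z)(1.75z+0.75)<0.98$, we get
\begin{equation}\label{eq:Z}
U(y)\leq zq\max\{1,\,1.75z+0.75\}\leq z\max\{q,\,0.98\}.
\end{equation}

If $t\leq1$, then \eqref{eq:Q} and \eqref{eq:Z} give $U(y)\leq E_y(P)-E_y(P)^2/50$, as required. If $t>1$, they show that $U(y)-E_y(P)$ is at most
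\[\max\big\{q(2.07\eps-1.81q),\ q(\eps-0.74q),\ z(\eps-z),\ 0\big\}\leq0.6\eps^2.\]
Finally, $0.3(k-1)\eps^2\leq(k-2.1)t\psi(t)$ by \eqref{eq:psi}.
\end{proof}

\section{Proofs of the theorems}\label{sec:proof}

We first deal with the cycles contained in a class. For a base $P$ with class $T$ of weight $t\leq t_0$, let $\phi_P(u)$ be the weight of the cycles in $T$ through $u\in T$. For $t>t_0$, let $\phi_P=0$.

\begin{lem}\label{lem:recursion}
We have
\[\int\!\!\int_{T(P)}\frac{\phi_P(u)}{\nu(u)}\dd u\dd P\leq k\delta+\int(\nu\log\nu-\nu+1)\dd u+0.05\int t\psi_+(t)\dd P.\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:explore}, we have $\phi_P\leq(t_0/(k-1))^{k-1}<0.001$. Put $\zeta=\phi_P(u)-\delta$. Since $\max_x(\zeta x-\psi(x))=-\log(1-\zeta)\leq\zeta+\zeta^2$, we get
\[\phi_P/\nu\leq\delta/\nu+\psi(1/\nu)+\zeta+\zeta^2.\]
The bases whose class contains $u$ have weight $\nu(u)$. So the first two terms integrate to the first two terms in the statement.

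Fix $P$ with $t\leq t_0$, and let $m$ be the mean of $\phi_P$ on $T$. By (A2), we have $m\leq m^*:=\delta t^{k-1}$. If $m>0$, multiply the weights in $T$ by $p=\phi_P/m$, which preserves their sum. Let $H$ be the mean of $p\log p$ on $T$. By Jensen's inequality, the weight of the cycles in $T$ is multiplied by at least $e^{kH}$. So (A2) gives $m(1+kH)\leq m^*$. Since $p\log p-p+1\geq(p-1)^2/(2\max\{1,p\})$, the variance of $\phi_P$ is at most $2mH\max\phi_P\leq(m^*-m)/2$. This last bound on the variance also holds if $m=0$. It follows that the mean of $\zeta+\zeta^2$ on $T$ is at most
\[F(t)=\delta(t^{k-1}-1)+\delta^2(t^{k-1}-1)^2.\]
For $t>t_0$ the mean is negative, so it is at most $F(t_0)$.

By \eqref{eq:double}, it remains to show that each outer cycle satisfies $\sum_pF(x_p)\leq0.05\sum_p\psi_+(t_p)$, where $x_p=\min\{t_p,t_0\}$. On $[0,t_0]$ the function $F$ is increasing, and
\[F(x)\leq\delta(k-1)(x-1)+\tfrac12\delta k^2t_0^k(x-1)^2.\]
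As $\sum x_p\leq k$, we may raise the numbers $x_p<1$, keeping them at most $1$, until $\sum x_p=k$. Then the linear terms cancel. The negative deviations from $1$ now have the same total as the positive ones, so
\[\sum_p(x_p-1)^2\leq k\sum_{x_p>1}(x_p-1)^2\leq2kt_0\sum_p\psi_+(t_p).\]
Finally, $\delta k^3t_0^{k+1}<0.05$ for all $k\geq6$.
\end{proof}

\begin{lem}\label{lem:final}
Under assumptions \textup{(A1)} and \textup{(A2)},
\[\Big(\int_{\mathrm{outer}}\lambda(C)\dd C-\int E(P)\dd P\Big)+\frac1{10}\int t\psi_+(t)\dd P+\frac1{50}\int_{t\leq1}\int E_y(P)^2\dd y\dd P\leq2k(N^*-N).\]
\end{lem}

\begin{proof}
Choose the numbers $g$ by Lemma~\ref{lem:class}, and integrate Lemma~\ref{lem:arc} over all arcs $uw$. The terms $\nu-\Lambda$ give $\int_{\text{outer}}\sum_p|N^+(v_p)\setminus T_p|\dd C$. Do the same in the reversed graph and add the two inequalities. By Lemma~\ref{lem:score}, the terms $|N(v_p)\setminus T_p|$ cancel, and we obtain
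\begin{multline*}
2\int(\nu\log\nu+N-\nu)\dd u+\int_{\text{outer}}\lambda(C)\dd C+2(k-2)\int t\psi_+(t)\dd P\\
\leq\int\big(\Gamma(P)+\bar\Gamma(P)\big)\dd P+2\int\!\!\int_{T(P)}\frac{\phi_P(u)}{\nu(u)}\dd u\dd P,
\end{multline*}
where $\bar\Gamma$ refers to the reversed graph. Now apply Lemmas~\ref{lem:class} and~\ref{lem:recursion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Take a counterexample with the fewest vertices, and choose weights maximizing the weight $N>N^*$ of its cycles. By minimality, all weights are positive and (A2) holds. At the maximum all partial derivatives of $N$ are equal, which gives (A1). The left-hand side in Lemma~\ref{lem:final} is nonnegative by Lemma~\ref{lem:types}. Hence $N\leq N^*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n\geq2$. Give $G^{\odot r}$ uniform weights of total $k$. It consists of $n$ blobs, each a copy of $G^{\odot(r-1)}$. In a cycle, any proper subset of at least two vertices is distinguished by some other vertex. So each cycle lies in one blob or meets $k$ different blobs; call it \emph{transversal} in the latter case. The weight of all cycles is therefore
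\[N_r=k^kN(\Ck,G)\sum_{i=1}^rn^{i-1-ik}\ \longrightarrow\ \frac{k^kN(\Ck,G)}{n^k-n}\qquad(r\to\infty).\]
Theorem~\ref{thm:weighted} now gives the required bound. Denote this bound by $f(n)$. Since $f(1)=0$ and $f(n)=(n/k)^k+kf(n/k)$, it is attained by the iterated balanced blow-ups. The value of $I(\Ck)$ follows.

Suppose that $G$ attains equality, so that $N_r\to N^*$. Let $N(x)$ be the weight of the cycles of $G$ under weights $x_v$ of total $k$. Substitute $G^{\odot r}$ for each vertex and let $r\to\infty$. This gives
\[N(x)+N^*\sum_v(x_v/k)^k\leq N^*,\]
with equality for uniform weights. Comparing partial derivatives, we see that all vertices of $G$ lie in equally many cycles. Hence $G^{\odot r}$ satisfies (A1) for large $r$, and Lemma~\ref{lem:final} applies to it with the right-hand side tending to zero.

The transversal cycles have weight $N^*(1-n^{1-k})>1/2$, so some of them are outer by Lemma~\ref{lem:inner}. Whether a transversal cycle is outer depends only on the blobs it meets. Its classes are unions of blobs and do not depend on $r$. Replacing a vertex by a twin preserves being transversal, so Lemma~\ref{lem:types} applies separately to the transversal outer cycles and to the other outer cycles.

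Let $r\to\infty$ in Lemma~\ref{lem:final}. Its second and third terms show that every base of a transversal outer cycle has $t\leq1$ and $E(P)=0$. Its first term, together with the last statement of Lemma~\ref{lem:types}, then shows that the classes of such a cycle cover all vertices.

These classes split $G$ into $k$ parts of size $n/k$. As $E(P)=0$ for each of them, two vertices from different parts are adjacent exactly when the parts are consecutive. Each cycle of $G$ thus lies in one part or meets all parts. Equality forces all $(n/k)^k$ transversals to be cycles, so $G$ is a balanced blow-up of $\Ck$. It also forces each part to contain $f(n/k)$ cycles. Induction on $n$ completes the proof.
\end{proof}

\begin{thebibliography}{9}
\bibitem{BHLP} J. Balogh, P. Hu, B. Lidick\'y, F. Pfender, \emph{Maximum density of induced 5-cycle is achieved by an iterated blow-up of 5-cycle}, European J. Combin. 52 (2016), 47--58.
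\bibitem{BGK} \L. Bo\.zyk, A. Grzesik, B. Kielak, \emph{On the inducibility of oriented graphs on four vertices}, arXiv:2010.11664.
\bibitem{CLP} I. Choi, B. Lidick\'y, F. Pfender, \emph{Inducibility of directed paths}, arXiv:1811.03747.
\bibitem{HT} D. Hefetz, M. Tyomkyn, \emph{On the inducibility of cycles}, arXiv:1702.07342.
\bibitem{HLPV} P. Hu, B. Lidick\'y, F. Pfender, J. Volec, results on the inducibility of orientations of $C_4$, as reported in \cite[Sections 1 and 3.13]{BGK}.
\bibitem{KNV} D. Kr\'al', S. Norin, J. Volec, \emph{A bound on the inducibility of cycles}, arXiv:1801.01556.
\bibitem{PG} N. Pippenger, M. C. Golumbic, \emph{The inducibility of graphs}, J. Combin. Theory Ser. B 19 (1975), 189--203.
\bibitem{L1} \emph{The inducibility of long cycles}, preprint (2026), arXiv:2612.32993.
\bibitem{L2} \emph{The inducibility of long paths and cycles}, preprint (2026), arXiv:2612.35147.
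\end{thebibliography}

\appendix
\section{Verification of the inequalities}\label{sec:app}

\begin{lem}\label{lem:num}
The following inequalities hold.
\begin{enumerate}
\item[\textup{(a)}] For $x\geq0$, we have $xe^{-2x}\leq0.116\beta(x)$ and $\beta(x)-7xe^{-2x}\geq0.26$.
\item[\textup{(b)}] For $r,q\geq0$, we have
\[\sum_{i=1}^{k-5}ic_{i+3}\Big(\frac ri\Big)^i+(k-4)Xq\Big(\frac r{k-5}\Big)^{k-5}\leq4.4\,r\,e^{2(r+q)}.\]
\item[\textup{(c)}] For $t_0\leq t\leq2$, $\eps=t-1$, and $\vartheta$ as in \eqref{eq:theta}, we have
\[\frac{(k-t)(t+1)\eps^2}8+0.002\vartheta t^6+(1-\vartheta)\frac{t^4}{27}\leq(k-2.1)t\psi(t).\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The ratio $xe^{-2x}/\beta(x)$ is largest at $x=1-1/\sqrt2$, where it is below $0.1154$. The second function is convex on $[0,1]$. At $x=0.27$ its value exceeds $0.268$ and its derivative has absolute value below $0.001$. For $x>1$ the bound is immediate.

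(b) Divide by $r$. For $k=6$ it suffices to show that $(3.51+14.92q)e^{-2q}\leq4.4$. The maximum of the left-hand side is $7.46\exp(3.51/7.46-1)<4.4$.

Let $k\geq7$, and compare the divided sum with the power series of $4.4e^{2r}$. The bound $(i-1)!\leq i^{i-1/2}e^{1-i}$ gives $4e^ii^{1-i}\leq4.4\cdot2^{i-1}/(i-1)!$ for $i\geq4$. Keeping only the first five terms, the difference is at least
\[0.55-1.65r-0.13r^2+2.45r^3+1.98r^4.\]
This is clearly positive for $r\geq1$. For $r\leq1$, use $r^2\leq(r+r^3)/2$ and the tangents to $r^3$ and $r^4$ at $0.4$, which give the lower bound $0.09-0.07r>0$. So the divided sum is at most $4.4e^{2r}$.

For $i=k-5\geq2$ we have $(i+1)X/i^i\leq7.2/(i-1)!$. Hence the remaining term, divided by $r$, is at most $8.8qe^{2r}$. Now use $1+2q\leq e^{2q}$.

(c) Increasing $k$ by one adds at most $3\eps^2/8\leq t\psi(t)$ to the left-hand side, so we may take $k=6$. By \eqref{eq:psi}, it suffices to prove that
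\[\frac{0.002\vartheta t^6}{\eps^2}+\frac{(1-\vartheta)t^4}{27\eps^2}\leq B(t):=\frac{5.85t}{2t+1}-\frac{(6-t)(t+1)}8.\]
The function $B$ is increasing, because $(2t+1)^2(5-2t)\leq32<8\cdot5.85$. We have $B(1)=0.7$ and $B(1.5)>0.78$. The function $t^6/\eps^2$ decreases on $(1,1.5]$, and $t^4/\eps^2$ decreases on $(1,2]$.

For $t_0\leq t\leq1.18$, the left-hand side is at most $0.663$. For $1.18<t\leq1.5$, we have $2(\eps-0.18)/\eps^2\leq25/9$, so the left-hand side is at most $0.167+0.521<0.7$. For $t>1.5$, it is at most $0.75$.
\end{proof}

\end{document}
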